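\documentclass[12pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\GG}{\bar{\mathcal G}}
\newcommand{\DG}{\mathcal D_G}
\newcommand{\D}{\mathcal D}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{CLASSIFYING COMPACT 4-MANIFOLDS UP TO GENERALIZED REGULAR GENUS TWO AND G-DEGREE 30}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Regular 5-colored graphs encode all compact PL 4-manifolds and give rise to two invariants, the \emph{generalized regular genus} and the \emph{G-degree}. We show that the first is the least genus of a surface carrying a suitable cyclic family of five systems of curves.

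We then classify the compact PL 4-manifolds with generalized regular genus at most two, and those with G-degree at most 30, with no assumption on orientability or on the number of boundary components. The previous classifications, due to Casali and Cristofori, reached genus one and G-degree 18 in this generality. For empty or connected boundary they reached G-degree 24 and gave a list of candidates for genus two. We prove that the traces of non-trivial knots appearing in that list do not occur.
\end{abstract}

\section{Introduction}

Crystallization theory encodes compact PL $d$-manifolds by regular $(d+1)$-colored graphs \cite{CCGr}. Each such graph embeds in a distinguished finite family of surfaces \cite{Gag}. The least genus of these surfaces and the sum of their genera, minimized over the graphs encoding $M$, are the \emph{generalized regular genus} $\GG(M)$ and the \emph{G-degree} $\DG(M)$. The former extends the Heegaard genus. The latter orders the $1/N$ expansion of colored tensor models \cite{Gurau,CCDG}, so a classification by G-degree tells which manifolds appear in the leading terms.

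In dimension four, the closest earlier work is that of Casali and Cristofori \cite{CC}. They classify the manifolds with $\GG\le1$ and those with $\DG\le18$. When the boundary is empty or connected, they also classify those with $\DG=24$ and give a list of candidates for $\GG=2$. That list contains an undecided family, the traces of non-trivial knots with lens space surgeries. Further bounds on these invariants, again for empty or connected boundary, are obtained in \cite{CCGa,CCK}.

Here we remove the hypothesis on the boundary, decide the remaining family, and reach G-degree 30. All manifolds are compact, connected and PL. Spherical boundary components are always capped off, so that $\Sp^3\times I$ stands for $\Sp^4$. We use the following notation.
\begin{itemize}
\item $M[w_1,\dots,w_n]$ is obtained from $M$ by removing open regular neighbourhoods of disjoint interior circles representing $w_1,\dots,w_n\in\pi_1(M)$. It depends only on the $w_i$ up to conjugation and inversion. The list may be empty or have repetitions.
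\item $\E$ and $\E'$ are $\Sp^3$-bundles over $\Sp^1$, each orientable or not, and $t$ generates $\pi_1(\E)$. Thus $\E[t]$ is one of the genus one handlebodies $\mathbb Y^4_1,\tilde{\mathbb Y}^4_1$.
\item $L$ and $L'$ are lens spaces, $\Sp^3$ included. $A$ is a lens space or a \emph{sphere bundle}, that is, an $\Sp^2$-bundle over $\Sp^1$. A \emph{core} of $A$ is the class in $\pi_1(A)$ of an oriented core of either handlebody of a genus one Heegaard splitting.
\item Given essential simple closed curves $v_0,v_1,v_2$ on the torus $T^2$, let $V_j$ be the solid torus with boundary $T^2$ and meridian $v_j$. Then $T(v_0,v_1,v_2)$ is obtained from $T^2\times\mathbb D^2$ by attaching the three manifolds $V_j\times I$ along $T^2\times I_j$, for disjoint arcs $I_j\subset\partial\mathbb D^2$.
\item $\xi_c$ is the $\mathbb D^2$-bundle over $\Sp^2$ with Euler number $c$, and $\natural$ is the boundary connected sum.
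\end{itemize}

The following two statements are proved in Section \ref{s:class}.

\begin{thm}\label{t:genus}
A compact 4-manifold $M$ satisfies $\GG(M)\le2$ if and only if it is one of the following:
\begin{itemize}
\item[(a)] $Z\times I$, where $Z$ is a closed 3-manifold of Heegaard genus at most two;
\item[(b)] $M_1\natural M_2$, where each $M_i$ has the form $\E[t]$ or $A\times I$ with $A\ne\Sp^3$;
\item[(c)] $T(v_0,v_1,v_2)$;
\item[(d)] $(L\times I)\#(L'\times I)$ or $\big((L\times I)\#(L'\times I)\big)[xy]$, where $x$, $y$ are cores of $L$, $L'$;
\item[(e)] $\big((A\times I)\#\E\big)[\Omega]$, where $\Omega$ is a sublist of $(t,tx,tg)$, $x$ is a core of $A$, and $g\in\pi_1(A)$;
\item[(f)] $(\E\#\E')[\Omega]$, where $x,y$ is a basis of $\pi_1(\E\#\E')$ and $\Omega$ is a sublist of $(y,x,xy,xy^2,xy^3)$ which contains $y$ or omits $xy^3$.
\end{itemize}
\end{thm}

The families overlap. Their members have genus exactly two, except for $\Sp^4$, $\E$, $\E[t]$ and $A\times I$.

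\begin{thm}\label{t:degree}
Let $M$ be a compact 4-manifold. Let $x,y$ denote a basis of $\pi_1(\E\#\E')$. Let $A$ range over $L(2,1)$ and the two sphere bundles, and let $z$ generate $\pi_1(A)$.
\begin{itemize}
\item[(a)] $\DG(M)=24$ if and only if
\begin{itemize}
\item[$\bullet$] either $M\in\{\mathbb{CP}^2,\ \Sp^2\times\mathbb D^2,\ \xi_2,\ \mathbb Y^4_2,\ \tilde{\mathbb Y}^4_2\}$,
\item[$\bullet$] or $M\cong(\E\#\E')[\Omega]$, with $\Omega$ a sublist of $(x,y,xy)$.
\end{itemize}
\item[(b)] $\DG(M)=30$ if and only if
\begin{itemize}
\item[$\bullet$] either $M$ is $L(3,1)\times I$, $(L(2,1)\times I)[z]$, $\E[t,t,t]$ or $(A\times I)\natural\,\E[t]$,
\item[$\bullet$] or $M\cong\big((A\times I)\#\E\big)[\Omega]$, with $\Omega$ a sublist of $(t,tz)$,
\item[$\bullet$] or $M\cong(\E\#\E')[x,xy^2,\Omega]$, with $\Omega$ a sublist of $(y,xy)$.
\end{itemize}
\end{itemize}
\end{thm}

Since the G-degree is a multiple of six, Theorem \ref{t:degree} and \cite{CC} identify all manifolds with $\DG<36$. We also deduce that the trace of a non-trivial knot always has $\GG\ge3$ (Corollary \ref{c:connected}), and we compute the G-degree of all products $Z\times I$ (Corollary \ref{c:product}).

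The main tool is an equivalence, valid in every genus, between 5-colored graphs and \emph{pentagonal diagrams} (Section \ref{s:diagrams}). These diagrams adapt the trisections of Gay and Kirby \cite{GK} and the multisections of Islambouli and Naylor \cite{IN}. Extracting such decompositions from colored triangulations is an idea of \cite{BHRT,CCT}. What we need in addition is the converse construction, with no increase of genus. Section \ref{s:examples} contains the diagrams and graphs realizing our lists.

\section{Preliminaries}\label{s:prelim}

A \emph{5-colored graph} $\Gamma$ is a connected 5-regular multigraph with a proper edge-coloring by $\Z_5$. It is dual to a vertex-colored pseudocomplex $K(\Gamma)$. The components of the subgraph with a given set of colors are called \emph{residues}. They correspond to the simplices with the complementary colors. In particular, the $\hat c$-residues, which omit only the color $c$, represent the links of the $c$-colored vertices.

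If all residues with three colors represent $\Sp^2$, these links are closed 3-manifolds. Then $\Gamma$ \emph{represents} the manifold $M$ obtained by removing small neighbourhoods of the \emph{singular} vertices, those whose link is not $\Sp^3$. Each component of $\partial M$ thus has a color, and such colors are called singular. We write $\chi$ for $\chi(K(\Gamma))$, which is $\chi(M)$ plus the number of boundary components. We write $\beta_{ij}$ for the first Betti number of the connected graph spanned in $K(\Gamma)$ by the vertices with colors $i,j$.

The \emph{genus} of a closed surface is the sum of $1-\chi(F)/2$ over its components $F$, also in the non-orientable case. Each cyclic permutation $\e$ of the colors embeds $\Gamma$ in a surface $F_\e$, whose faces are bounded by the cycles with two consecutive colors. Let $\rho_\e$ be its genus. The sum of the twelve numbers $\rho_\e$ is $\omega_G(\Gamma)$. If $\Gamma$ has $2p$ vertices and $g_{ij}$ cycles with colors $i,j$, then
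\begin{equation}\label{e:count}
\omega_G(\Gamma)=3\Big(4+6p-\sum_{i<j}g_{ij}\Big).
\end{equation}
The invariants $\GG(M)$ and $\DG(M)$ are the minima of $\rho_\e$ and $\omega_G$ over the graphs representing $M$. Hence $\DG\ge12\,\GG$.

For a closed 3-manifold $Y$, the three analogous surfaces are Heegaard surfaces, and the G-degree equals the gem-complexity $\kappa(Y)$ \cite[Theorem 16]{CCDG}. So $\kappa(Y)\ge6$ if $Y$ has Heegaard genus at least two. By the catalogues \cite{Lins,CC08}, the only $Y\ne\Sp^3$ with $\kappa(Y)\le5$ are $L(2,1)$ and the sphere bundles, with $\kappa=3$, and $L(3,1)$, with $\kappa=5$.

We use the following results of \cite{CC}.
\begin{itemize}
\item The manifolds with $\GG\le1$ are $\Sp^4$, $\E$, $\E[t]$ and $A\times I$.
\item $\DG=12$ for $\E$ and $\E[t]$. Also $\DG=24$ for $\E\#\E'$ and the five manifolds in the first item of Theorem \ref{t:degree}(a).
\item $\DG(Z\times I)\le6\kappa(Z)$, and $\DG$ is subadditive under $\natural$.
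\end{itemize}

We also need some standard group theory \cite{LS}. Primitive elements of the free group of rank two, up to conjugation and inversion, correspond to primitive vectors of $\Z^2$ up to sign. For two of them, let $\delta(u,v)=|\det(u,v)|$. They have conjugates forming a basis exactly when $\delta=1$, and we then call them \emph{adjacent}. This defines the Farey graph.

The decomposition of $\Z_p*\Z_q$ into two finite factors is unique up to conjugation. A generator of a free complement of $\Z_p$ in $\Z_p*\langle t\rangle$ is conjugate to $(tg)^{\pm1}$ for some $g\in\Z_p$. Handle slides realize $t\mapsto tg$ by a homeomorphism of $(A\times I)\#\E$, and they make any basis of $\pi_1(\E\#\E')$ the standard basis of such a connected sum.

Finally, let $\mathcal S$ be a system of disjoint spheres in a closed 3-manifold $Z$. Let $X(Z,\mathcal S)$ be obtained from $Z\times[0,1]$ by attaching 3-handles along $\mathcal S\times\{1\}$ and capping off the new spherical boundary components. We call $Z=Z\times\{0\}$ its \emph{outer} boundary and the rest its \emph{inner} boundary. The next lemma is a version of the theorem of Laudenbach and Po\'enaru \cite{LP}.

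\begin{lemma}\label{l:LP}
If all inner boundary components of $X(Z,\mathcal S)$ and $X(Z,\mathcal S')$ are irreducible, then the identity of $Z$ extends to a homeomorphism between them.
\end{lemma}

\begin{proof}
A sphere which bounds a ball after surgery on the other spheres can be added or deleted, since its 3-handle is cancelled by a cap. By irreducibility, any sphere disjoint from $\mathcal S$ can therefore be added to $\mathcal S$. This settles the case of disjoint systems.

Otherwise, compress a sphere $S\in\mathcal S$ along an innermost disk of $\mathcal S'$, obtaining $S_1$ and $S_2$. Add these to $\mathcal S$. Then delete $S$, which cobounds a punctured ball with them. This reduces $|\mathcal S\cap\mathcal S'|$, and we conclude by induction.
\end{proof}

\section{Combinatorial properties of graphs and pentagonal diagrams}\label{s:diagrams}

For a system $D$ of disjoint two-sided curves on a surface $F$, let $F/D$ be the result of compressing $F$ along $D$. Call $D$ \emph{complete} if $F/D$ is a union of spheres. Indices are taken in $\Z_5$.

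\begin{defn}
A \emph{pentagonal diagram} $\D=(D_0,\dots,D_4)$ on a closed connected surface $F$ consists of five such systems, possibly empty, such that $D_k\cap D_{k+1}=\emptyset$ and $D_k\cup D_{k+1}$ is complete for every $k$. We denote by $\rho$ the genus of $F$, and by $\rho_k$ that of $F/D_k$.
\end{defn}

Let $H_k$ be the handlebody with boundary $F$ determined by $D_k\cup D_{k+1}$. The curves of $D_k$ bound disks in both $H_{k-1}$ and $H_k$, and so give a system of spheres $2D_k$. Set
\[X_k=X(H_{k-1}\cup_F H_k,\ 2D_k).\]
Gluing the five \emph{sectors} $X_k$ cyclically along the $H_k$ gives a manifold $M(\D)$.

Deleting a curve of $D_k$ which bounds a disk after compression along the rest of $D_k$ changes neither the handlebodies nor the sectors. The components of $F/D_k$ bound handlebodies, so they have integer genus. When $\rho=2$, we may therefore assume that $D_k$ is
\begin{itemize}
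\item a complete pair of curves, if $\rho_k=0$;
\item one non-separating curve $c_k$, if $\rho_k=1$;
\item one essential separating curve or the empty system, if $\rho_k=2$.
\end{itemize}

\begin{prop}\label{p:gem}
Let $\Gamma$ represent $M$, with the colors named so that $\e=(0,2,4,1,3)$. Then $F_\e$ carries a pentagonal diagram $\D$ with the following properties.
\begin{itemize}
\item[(i)] $M(\D)=M$. The inner boundary of $X_k$ is the part of $\partial M$ with color $k$, and $\rho_k$ is the total genus of the $\hat k$-residues with respect to $\e$.
\item[(ii)] $X_k\cup X_{k+1}$ has outer boundary $H_{k-1}\cup H_{k+1}$. It is a boundary connected sum, along outer boundaries, of the products $Y\times I$, where $Y\subset\partial M$ has color $k$ or $k+1$, and of $\beta_{k,k+1}$ genus one handlebodies. Moreover,
\begin{equation}\label{e:basic}
\beta_{k,k+1}=\rho-\rho_k-\rho_{k+1},\qquad \chi=2-2\rho+\sum_k\rho_k .
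\end{equation}
\item[(iii)] Each $\pi_1(H_k)\to\pi_1(M)$ is onto. For any two colors $i,j$, the group $\pi_1(M)$ is generated by $\beta_{ij}$ elements together with suitable conjugates of the groups of the boundary components with these colors.
\end{itemize}
\end{prop}

\begin{proof}
We work in the cell decomposition dual to $K(\Gamma)$. The surface $F=F_\e$ is the union of the 2-cells bounded by $\{j,j+2\}$-colored cycles. Let $R_k\subset F$ be the union of those bounded by $\{k,k\pm2\}$-colored cycles. Its boundary consists of the $\{k+2,k+3\}$-colored cycles. Push these slightly into $R_k$ and call the result $D_k$.

Since $R_k$ and $R_{k+1}$ have no common face, $D_k\cap D_{k+1}=\emptyset$. The components of $F/(D_k\cup D_{k+1})$ are the surfaces represented by the residues omitting $\{k-1,k+1\}$, $\{k,k+1\}$ or $\{k,k+2\}$, so they are spheres. Likewise, $F/D_k$ consists of spheres and of the embedding surfaces of the $\hat k$-residues.

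Let $B_{ij}$ be the union of the 3-balls dual to the edges with colors $i,j$. Let $C_k$ be the union of the cones dual to the $k$-colored vertices. Consider
\[B_{k-1,k+1}\cup B_{k,k+1}\cup B_{k,k+2}.\]
These balls are glued along the 2-cells bounded by the cycles defining $D_k$ and $D_{k+1}$. Their other 2-cells are the faces of $F$, each occurring once. So this union is $H_k$.

We have $H_{k-1}\cap H_k=F\cup B_{k-1,k+1}$ and $H_{k-1}\cup H_k=\partial C_k\cup B_{k-1,k+1}$. Separate the two handlebodies by replacing each ball of $B_{k-1,k+1}$ with two parallel copies. The region between $H_{k-1}$ and $H_k$ then consists of $C_k$ and some 4-balls. These are attached to $C_k$ along 3-balls whose boundaries are the spheres $2D_k$. After removing neighbourhoods of the singular vertices, this region is $X_k$. This proves (i).

The union of two consecutive regions is isotopic to $C_k\cup C_{k+1}$. This is obtained from the cones by adding a 1-handle for each edge with colors $k,k+1$. The description in (ii) follows, and the two formulas are those of \cite[Section 7.1]{CC}.

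Finally, $M$ is obtained from a thickening of $\bigcup H_k$ by adding handles of index at least three. So $\pi_1(F)\to\pi_1(M)$ is onto. Since $F\subset X_k\cup X_{k+1}$, statement (iii) follows from (ii), applied to a suitable $\e$.
\end{proof}

\begin{prop}\label{p:realize}
Every pentagonal diagram on $F$ is induced, up to parallel and trivial curves, by a 5-colored graph with $F_\e=F$. Hence $\GG(M)$ is the least genus of a pentagonal diagram of $M$.
\end{prop}

\begin{proof}
Let $P$ be a pentagon with sides labelled $0,2,4,1,3$ in cyclic order. We construct a tiling of $F$ by copies of $P$, with matching labels. Throughout, $G_k$ is the preimage of the closed side $k$ in the part constructed so far.

Put the curves in general position, and add arcs to obtain a graph $\Theta$ whose complementary regions are disks. Map each point of $D_k\cap D_{k+2}$ to the corner between sides $k$ and $k+2$. Subdivide $D_k$ so that each of its edges maps onto side $k$. Subdivide each added arc and map it to an edge path which goes at least once around $\partial P$. Then $G_k$ collapses onto the union of $D_k$ and a finite set.

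The boundary of a region is now a closed edge path in $\partial P$. It is described by a non-empty cyclic word in $+$ and $-$, with total sum divisible by five. Placing a tile in the region along $j\le3$ consecutive equal signs replaces them with $5-j$ opposite signs. Each new edge has a new endpoint, and the new edges have distinct labels. So $G_k$ changes only by isolated points, isolated edges and pendant edges.

By such moves, replace every $-$ with $+^4$, obtaining $+^{5m}$. While $m\ge2$, use $+^9\to-^6\to+^4$ to decrease $m$. The final word $+^5$ bounds a tile.

The dual graph $\Gamma$ of the tiling is 5-colored and has $F_\e=F$. Its subsurface $R_k$ is a regular neighbourhood of $G_k$. So $\partial R_k$ consists of two copies of $D_k$ and some trivial curves. As in the previous proof, every residue with three colors represents a component of $F$ compressed along some $\partial R_k\cup\partial R_{k+1}$, and is therefore a sphere. Thus $\Gamma$ represents $M(\D)$.
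\end{proof}

In particular, Proposition \ref{p:gem} applies to every diagram. Solving \eqref{e:basic} gives
\begin{equation}\label{e:rho}
\rho=2\chi-4+\sum_k\beta_{k,k+1},\qquad \rho_0=\chi-2+\beta_{12}+\beta_{34}.
\end{equation}
Put $w=\omega_G(\Gamma)/6$, and let $\omega_c$ be the sum of the G-degrees of the $\hat c$-residues. Summing \eqref{e:rho} over the cyclic permutations, we get
\begin{equation}\label{e:w}
w=4\chi-8+\sum_{i<j}\beta_{ij}=\omega_c+\chi-2+\sum_{i\ne c}\beta_{ic}.
\end{equation}
Here $\omega_c$ is at least the sum of the $\kappa(Y)$ over the boundary components $Y$ with color $c$.

\begin{cor}\label{c:product}
For every closed 3-manifold $Z$, \ $\DG(Z\times I)=6\kappa(Z)$.
\end{cor}

\begin{proof}
Here $\chi=2$, so \eqref{e:w} gives $w\ge\kappa(Z)$. The reverse inequality is in \cite{CC}.
\end{proof}

\begin{rem}\label{r:flat}
Suppose $H_{k-1}=H_k=H$, meaning that the same curves bound disks in both. Suppose also that the disks bounded by $D_k$ cut $H$ into pieces of genus at most one. Then $X_k$ is obtained from $H\times I$ by drilling out the cores of the pieces of genus one. We say that $D_k$ \emph{contributes} these circles. In particular, $X_k=H\times I$ whenever $\rho_k=0$.
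\end{rem}

\begin{lemma}\label{l:halves}
Suppose $\rho=2$ and $H_4=H_0$. Let $M'$ be obtained from $M(\D)$ by replacing $X_0$ with $H_0\times I$, and let $Z=H_0\cup H_2$. Then $\pi_1(M')=\pi_1(Z)$, and the following hold.
\begin{itemize}
\item[(i)] If a component of $\partial M'$ has Heegaard genus two, then $M'$ is of type (a) or (b) in Theorem \ref{t:genus}.
\item[(ii)] Otherwise $M'=M^+[\Omega]$, where $M^+$ is $(L\times I)\#(L'\times I)$, $(L\times I)\#\E$ or $\E\#\E'$, according as $Z$ has zero, one or two sphere bundle summands. In the first case $\Omega$ is empty. In the second it has at most two entries, each of the form $tg$.
\end{itemize}
\end{lemma}

\begin{proof}
The manifold $M'$ is the union along $Z$ of the halves $X_1\cup X_2$ and $X_3\cup X_4$. Each half has the form $X(Z,\mathcal S)$, so $\pi_1(M')=\pi_1(Z)$. By Proposition \ref{p:gem}(ii), each half is a boundary connected sum of products and handlebodies whose genera add up to at most two. In case (i), one half is $Z\times I$, and $M'$ is homeomorphic to the other half.

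In case (ii), fill each sphere bundle in $\partial M'$ with a genus one handlebody, and call the result $M^+$. By Lemma \ref{l:LP}, the filled halves are homeomorphic relative to $Z$. So $M^+$ is the double of either of them along $Z$, which is the stated connected sum. The core of each filling generates an infinite cyclic free factor of $\pi_1(Z)$. In the second case, each half has at most one filling.
\end{proof}

\section{Representing the manifolds in the two lists}\label{s:examples}

We first record some facts about a genus two handlebody $H$, orientable or not. For a non-separating disk $c$, let $\gamma(c)\in\pi_1(H)$ be the core of $H$ cut along $c$. Two disjoint non-separating disks are either parallel or a complete pair, and in the latter case their cores are adjacent. Hence:
\begin{itemize}
\item[$(*)$] Let a complete pair have cores $u,v$. A non-separating disk disjoint from it has core $u$, $v$, $uv$ or $uv^{-1}$, and all four occur. An essential separating disk disjoint from it cuts $H$ into pieces with cores $u,v$.
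\end{itemize}

\begin{lemma}\label{l:toric}
Let $F$ be orientable of genus two, and let each $D_k$ be a single non-separating curve $c_k$. If $c_1$ and $c_4$ meet once, then $M(\D)$ has the form $T(v_0,v_1,v_2)$. Every triple $v_0,v_1,v_2$ arises in this way.
\end{lemma}

\begin{proof}
Let $U$ be a regular neighbourhood of $c_1\cup c_4$, and let $U'$ be the complementary one-holed torus. It is the complement of a disk in both $F/c_1$ and $F/c_4$. Put $v_0=c_0\subset U'$. Choose $v_1\subset U'$ isotopic to $c_2$ in $F/c_1$, and $v_2\subset U'$ isotopic to $c_3$ in $F/c_4$. Then $H_4$, $H_1$, $H_3$ are determined by
\[(c_4,v_0),\qquad(c_1,v_1),\qquad(c_4,v_2).\]

Thus $H_4\cup H_1$ and $H_1\cup H_3$ have Heegaard genus at most one, and neither is a non-trivial connected sum. Since $\beta_{01}=\beta_{23}=0$, Proposition \ref{p:gem}(ii) shows that $X_0\cup X_1$ and $X_2\cup X_3$ are collars of their outer boundaries, or balls. The remaining piece is $X(H_3\cup H_4,2c_4)$.

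This decomposition into three pieces is the connected sum, along $\partial U$, of two decompositions of genus one. The first has curves $v_0,v_1,v_2$ and gives $T(v_0,v_1,v_2)$. The second has curves $c_4,c_1,c_4$ and is a genus one trisection of $\Sp^4$.

Conversely, take disjoint curves $c_1,c_2$ forming a complete pair, and a curve $c_4$ meeting each of them once. We may take for $v_1$ the essential curve disjoint from all three. Now choose $c_0$ disjoint from $c_1\cup c_4$ and $c_3$ disjoint from $c_2\cup c_4$. Their slopes in $F/c_4$ are arbitrary.
\end{proof}

\begin{prop}\label{p:suff}
Every manifold listed in Theorem \ref{t:genus} has $\GG\le2$.
\end{prop}

\begin{proof}
By Proposition \ref{p:realize}, it suffices to give diagrams of genus two. Repeated curves stand for parallel copies. Type (c) is covered by Lemma \ref{l:toric}.

\emph{Types (a), (b).} Let $(\mu,\mu')$ be a genus two Heegaard diagram of $Z$. Let $D$ be a system disjoint from $\mu$ and from $\mu'$. The diagram $(\emptyset,\mu,D,\mu',\mu')$ represents $X(Z,2D)$. Taking $D=\emptyset$ gives (a). For (b), take a connected sum of two genus one diagrams. Let $D$ consist of the separating curve and one meridian for each summand $\E[t]$.

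\emph{Type (d).} Let $F$ be the connected sum of Heegaard tori of $L$ and $L'$, with diagrams $(c_4,c_2)$ and $(c_1,c_3)$. Arrange that $x,y$ are the cores of the solid tori with meridians $c_4,c_1$. By $(*)$, the handlebody determined by $c_1,c_4$ contains a disk $c_0$, disjoint from both, with $\gamma(c_0)=xy$. By Remark \ref{r:flat} and Lemma \ref{l:halves}, the diagram $(c_0,\dots,c_4)$ represents $((L\times I)\#(L'\times I))[xy]$. Taking $D_0=\{c_1,c_4\}$ instead fills the circle back in.

\emph{Type (e).} Write $A=V\cup V'$, with $x$ the core of $V'$. Add a tube with meridian $c$, of either orientation type, to the Heegaard surface. Let $c_2,c_3$ be disjoint meridians of $V'$ which together separate the feet of the tube. Let $c_0$ be a meridian of $V$ missing the feet.

In the diagram $(c_0,c,c_2,c_3,c)$ we have $H_4=H_0$ and $H_1=H_2=H_3$. Both $X_1$ and $X_4$ equal $X(H_0\cup H_1,2c)$, whose double along the outer boundary is $(A\times I)\#\E$. The curves $c_2,c_3,c_0$ contribute circles $t,tx,tg$. Changing $c_0$ by dragging a foot around a longitude of $V$ multiplies $g$ by a generator of $\pi_1(A)$, so every $g$ occurs. Adding $c$ to $D_0$, $D_2$ or $D_3$ removes the corresponding circle from the list.

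\emph{Type (f).} If all curves bound disks in one handlebody $H$, then by Remark \ref{r:flat} $M(\D)$ is $\partial(H\times\mathbb D^2)=\E\#\E'$ with the contributed circles removed. Use $(*)$ repeatedly to find disks $c,d_0,d_1,d_2,d_3$ with $\gamma(c)=y$ and $\gamma(d_j)=xy^j$, where $d_j$ is disjoint from $c$ and from $d_{j+1}$. The diagrams
\[(c,d_0,d_1,d_2,d_3)\qquad\text{and}\qquad(\{c,d_1\},d_0,d_1,d_2,\{c,d_1\})\]
give the lists $(y,x,xy,xy^2,xy^3)$ and $(x,xy,xy^2)$. Replacing a system $d_j$ with $\{d_j,c\}$ removes $xy^j$.
\end{proof}

To control the G-degree, we work directly with graphs. \emph{Switching} two $k$-colored edges means replacing them with two other $k$-colored edges on the same four endpoints. This can be done in two ways. It is the inverse of the classical switching of a $\rho$-pair \cite{Lins}.

\begin{lemma}\label{l:switch}
Let $\Gamma$ represent $M$. Let $\tau,\tau'$ be the tetrahedra dual to two $k$-colored edges, and suppose that they share no edge. Suppose also that, for each $c\ne k$, at least one of their $c$-colored vertices is non-singular.

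Then switching raises $\omega_G$ by 12. The new graph represents the manifold obtained from $M$ by attaching a tube $\Sp^3\times I$ from $\tau$ to $\tau'$ and drilling out one circle for each common vertex. This circle runs through the tube once and returns near that vertex. The two switches give the two orientation types of the tube.
\end{lemma}

\begin{proof}
The switch lowers each of the four numbers $g_{kj}$ by one, so \eqref{e:count} gives the first claim. Topologically, it slits $K(\Gamma)$ along $\tau$ and $\tau'$ and glues the boundaries of the two holes together. The two switches differ by a reflection of one hole.

Remove small neighbourhoods of all vertices. The holes become disjoint 4-balls, each meeting the boundary in four 3-balls. So the operation attaches a tube and drills four arcs through it, each joining the links of two equally colored vertices. Now cap off the spheres. An arc from a spherical link to a different link has no effect. An arc with both ends on one spherical link removes a circle.
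\end{proof}

Before switching, we may \emph{refresh} a color $c\ne k$. To do so, subdivide a $c$-colored edge adjacent to the first $k$-colored edge by two new vertices, joined by all colors except $c$. Then use the new $k$-colored edge in place of the first one. This dipole insertion changes neither $M$ nor $\omega_G$. It replaces the $c$-colored vertex of $\tau$ with a new non-singular vertex, and keeps the opposite face.

Below, permutations $\sigma_0,\dots,\sigma_4$ of $\{1,\dots,p\}$ define the graph whose $i$-colored edges join $a^+$ to $\sigma_i(a)^-$.

\begin{prop}\label{p:upper}
With the notation of Theorem \ref{t:degree}:
\begin{itemize}
\item[(i)] $\DG\le24$ for $(\E\#\E')[\Omega]$, where $\Omega$ is a sublist of $(x,y,xy)$;
\item[(ii)] $\DG\le30$ for $\E[t,t,t]$ and for the manifolds in the last two items of Theorem \ref{t:degree}(b);
\item[(iii)] some graph with $\omega_G=30$ and $\chi=3$ has two boundary components $L(2,1)$.
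\end{itemize}
\end{prop}

\begin{proof}
\emph{First construction.} Let $N$ be $\E'[z]$, with $z$ a generator, or $A\times I$. Take its order eight graph from \cite{CC}, which has $\omega_G=12$ or $18$ respectively. The complex has one vertex of each color, and we let the singular colors be among $3,4$. By \eqref{e:w} and Proposition \ref{p:gem}(iii), $\beta_{01}=1$. So there are two edges with colors $0,1$, and they form a generator $z$ of $\pi_1(N)$.

Take $k=4$, let $\tau$ and $\tau'$ contain these two edges, and refresh the colors $2,3$. Lemma \ref{l:switch} gives $(N\#\E)[t,tz]$. Refreshing further colors gives the sublists. This proves (i), the empty list being known, and (ii) for $((A\times I)\#\E)[\Omega]$.

\emph{Second construction.} Triangulate $\Sp^4$ as the join of two spheres. The first consists of two triangles with colors $0,1,2$. The second is a cycle of four edges $E_1,\dots,E_4$, with vertices colored alternately $3,4$. Here $\omega_G=6$.

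Take $k=2$, let $\tau\supset E_1$ and $\tau'\supset E_3$, refresh color 1 and optionally color 0, and switch. The result is $\E'[y]$ or $\E'$, where $y$ runs through the tube. There is now one vertex of color 3 and one of color 4. The tetrahedra containing $E_2$ and $E_4$ still have different edges with colors $\{1,3\}$, $\{1,4\}$ and $\{3,4\}$.

Use these tetrahedra for a second switch with $k=2$, after refreshing color 0 and optionally color 1. A path from $E_2$ to $E_4$ near the 1-colored vertex avoids the first tube. The paths near the 3-colored and 4-colored vertices cross it once, in opposite directions. So the new circles are $sy^{-1}$, $sy$ and optionally $s$, where $s,y$ is a basis. With $x=sy^{-1}$, we obtain all $(\E\#\E')[x,xy^2,\Omega]$, with $\omega_G=30$.

\emph{Third construction.} Take $p=4$ and
\[\sigma_0=(13)(24),\quad\sigma_1=(14)(23),\quad\sigma_2=(134),\quad\sigma_3=\sigma_4=\mathrm{id}.\]
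For the colors $0,\dots,3$, all $g_{ij}$ equal 2 and every triple spans a connected subgraph. These colors represent $\Sp^3$, since they give a genus one Heegaard diagram in which the $\{2,3\}$-colored cycle $2^+2^-$ meets a $\{0,1\}$-colored cycle once. So the whole graph represents $\Sp^4$, with $\omega_G=18$.

The points 1 and 2 lie in different cycles of each of $\sigma_0,\sigma_1,\sigma_2$. Take the 4-colored edges $1^+1^-$ and $2^+2^-$ and refresh color 3. The dual tetrahedra then share three vertices and no edge. Switching gives $\E[t,t,t]$, which completes (ii).

\emph{Fourth construction.} Take $p=5$ and
\[\sigma_0=(14235),\quad\sigma_1=(13524),\quad\sigma_2=(12),\quad\sigma_3=(34),\quad\sigma_4=(45).\]
Then $g_{01}=g_{23}=g_{24}=g_{34}=3$, and the other $g_{ij}$ equal 2. There are two $\{2,3,4\}$-residues and one residue for every other triple. By Euler's formula, all of them are spheres. Formulas \eqref{e:count} and \eqref{e:w} give $\omega_G=30$ and $\chi=3$.

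The $\{0,2\}$-colored cycle $1^+4^-4^+2^-$ meets the $\{1,3\}$-colored cycle $1^+3^-4^+1^-$ in $1^+,4^+$. It meets the $\{1,4\}$-colored cycle $2^+4^-5^+2^-$ in $2^-,4^-$. These pairs are genus one Heegaard diagrams of the $\hat4$- and $\hat3$-residues, each with two crossings of the same sign. So both residues represent $L(2,1)$.
\end{proof}

\section{Classifying results in dimension 4}\label{s:class}

\subsection{Classifying with respect to generalized regular genus}

In this subsection $\D$ is a diagram of genus two, reduced as in Section \ref{s:diagrams}, and $M=M(\D)$.

\begin{prop}\label{p:free}
If $\pi_1(M)$ is free of rank two and no boundary component has Heegaard genus two, then $M$ is of type (e) or (f).
\end{prop}

\begin{proof}
Free groups of finite rank are Hopfian, so each surjection $\pi_1(H_k)\to\pi_1(M)$ is an isomorphism. By Dehn's lemma, all $H_k$ equal one handlebody $H$. No $D_k$ is empty, by the hypothesis on the boundary. Hence $M=(\E\#\E')[\Omega]$, where $\Omega$ lists the contributed circles.

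Note that $\E'[z,z]$, for a generator $z$, is the product of a sphere bundle with $I$. So $M$ is of type (e) whenever $\Omega$ has the following form: two copies of some $z$, and at most three further entries adjacent to $z$, two of which are adjacent to each other if there are three.

Suppose first that $\rho_0=2$, and let $D_0$ contribute $u,v$. By \eqref{e:basic}, $D_1$ and $D_4$ are complete pairs, and by $(*)$ both have cores $u,v$. If $\rho_2$ or $\rho_3$ equals 2, then $\Omega=(u,v,u,v)$. Otherwise $D_2$ and $D_3$ each contribute at most one of $u,v,uv^{\pm1}$, and two such contributions are adjacent. Up to symmetry, $\Omega$ is $(u,v)$ followed by a sublist of $(u,v)$ or of $(u,uv)$. All these lists are of type (e) or (f).

Now let all $\rho_k\le1$. Consider two contributed circles which are separated in the cyclic order by $m$ complete pairs and nothing else.
\begin{itemize}
\item If $m=0$, they are adjacent.
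\item If $m=1$, then $\delta\le2$ by $(*)$.
\item If $m=2$, the cores of the two pairs lie in one Farey triangle, written additively as $\{u,v,u+v\}$. Both circles belong to $\{u,v,u+v,u-v,2u+v,u+2v\}$, so $\delta\le3$.
\end{itemize}
We go through the possible lengths $n$ of $\Omega$, choosing the basis $x,y$ suitably each time.

If $n\le2$, then $\Omega$ is empty, $(y)$, $(y,y)$, $(y,x)$ or $(x,xy^2)$.

If $n=3$ and the three positions are consecutive, then $\Omega=(x,y,xy^b)$ with $0\le b\le3$. If they are not, two entries form a basis and the third has coordinates of absolute value at most 2. This gives the same form with $b\le2$. The type is (e) for $b=0$ and (f) otherwise.

If $n=4$, then $\Omega=(yx^a,x,y,xy^b)$ with $|ab-1|\le2$. If $ab=0$, the type is (e). Otherwise, up to symmetry, $a=1$ and $b\in\{-1,1,2,3\}$. The type is (e) for $b=1$ and (f) for the other values.

If $n=5$, then $\Omega$ is a closed walk of length five in the Farey graph. If it repeats a vertex, the type is (e). Otherwise it bounds a pentagon made of three Farey triangles. These have a common vertex $y$, so $\Omega=(y,x,xy,xy^2,xy^3)$.
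\end{proof}

When all $\rho_k=1$, let $Y_k$ be the 3-manifold with Heegaard diagram $(c_{k-1},c_{k+1})$ on $F/c_k$. It is a sphere bundle exactly when the two curves are isotopic there, that is, when $H_{k-1}=H_k$. This always happens if $F/c_k$ is a Klein bottle.

\begin{prop}\label{p:degenerate}
Suppose that all $\rho_k=1$, that some $Y_k$ is a sphere bundle, and that $\pi_1(M)$ is not free of rank two. Then $M$ is of type (d) or (e).
\end{prop}

\begin{proof}
Let $Y_0$ be a sphere bundle, and put $H=H_4=H_0$. Then $M=M'[\gamma(c_0)]$, with $M'$ as in Lemma \ref{l:halves}(ii). Moreover $Z=Y_1\#Y_2=Y_3\#Y_4$, and $Z$ has at most one sphere bundle summand.

\emph{Suppose that $Z$ has none.} Then $M'=(L\times I)\#(L'\times I)$. Put $a=\gamma(c_1)$, $a'=\gamma(c_4)$ and $b=\gamma(c_0)$. The elements $a,a'$ are cores of $Y_1,Y_4$, and both are adjacent to $b$. So we may take $a,b$ to be a basis of $\pi_1(H)$ and $a'=ab^n$ with $n\ge0$. Up to conjugation and inversion, $c_2$ and $c_3$ represent $a^p$ and $a'^q$, where $p,q\ge1$ are the orders of $\pi_1(Y_1),\pi_1(Y_4)$. Therefore
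\[\pi_1(Z)=\langle a,b\mid a^p,\ (ab^n)^q\rangle .\]
This group is a free product of finite groups, so $n\ne0$.

If $p=1$, adding a 2-handle to $H$ along $c_2$ gives a solid torus with core $b$. Its complement in $Z$ is $H_2$ cut along $c_2$, also a solid torus. Thus $M=(Z\times I)[b]$ with $b$ a core of $Z$, which is of type (d). The case $q=1$ is symmetric.

If $p,q\ge2$, then $\pi_1(Z)$ is the amalgam of $\langle a\mid a^p\rangle*\langle a'\mid a'^q\rangle$ and $\langle b\rangle$ over the infinite cyclic group generated by $a^{-1}a'=b^n$. Its torsion elements are conjugate into $\langle a\rangle$ or $\langle a'\rangle$. So they vanish in the quotient $\langle b\mid b^n\rangle$. Since they generate the group, $n=1$. Hence $\pi_1(Z)=\langle a\rangle*\langle a'\rangle$, and $b=a^{-1}a'$ is a product of cores of the two summands. The type is again (d).

\emph{Suppose that $Z$ has one.} Then exactly three of the $Y_k$ are sphere bundles. Two of them are consecutive, so we may renumber to make these $Y_0$ and $Y_1$. Then $H_4=H_0=H_1=H$, and $Y_2=L$ is a lens space. By Lemma \ref{l:halves}, $M$ is $(L\times I)\#\E$ with three circles removed. They are $\gamma(c_0)$, $\gamma(c_1)$ and a circle of the form $tg$.

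The curve $c_3$ is disjoint from the disks $c_2$ and $c_4$ of $H$. So it represents a power of $\gamma(c_2)$ and a power of $\gamma(c_4)$. The first exponent is $\pm|\pi_1(L)|\ne0$, so $\gamma(c_2)$ and $\gamma(c_4)$ are the same Farey vertex $x$. This is a core of $L$. Both $\gamma(c_0)$ and $\gamma(c_1)$ are adjacent to $x$, and they are adjacent to each other. So they have the form $t,tx$, and $M$ is of type (e).
\end{proof}

The last case rests on the next lemma. Its first step uses waves, a standard tool for genus two diagrams which is also central in \cite{MZ}.

\begin{lemma}\label{l:pentagon}
Let $(c_0,\dots,c_4)$ be a pentagonal diagram of single curves on the orientable surface of genus two. Suppose that all algebraic intersection numbers $c_{k-1}\cdot c_{k+1}$ are non-zero. Then, after isotopy, some pair $c_{k-1},c_{k+1}$ meets exactly once.
\end{lemma}

\begin{proof}
Make the curves geodesic for a hyperbolic metric. Call a pair $\{c_j,c_{j+2}\}$ \emph{coherent} if all its crossings have the same sign. Let $S$ be $F$ cut along $c_0$, with boundary circles $\partial_+$ and $\partial_-$. The torus $F/c_0$ is $S$ with two caps. The curves $c_1$ and $c_4$ are not isotopic in this torus.

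\emph{Step 1: some curve belongs to two coherent pairs.} Suppose that $\{c_0,c_2\}$ is not coherent. Then some arc of $c_2$ in $S$ has both ends on one boundary circle. Counting endpoints, such arcs (\emph{waves}) occur at both $\partial_+$ and $\partial_-$. They are essential in the four-holed sphere obtained by cutting $S$ along $c_1$.

A wave at $\partial_+$ cannot cut off an annulus containing $\partial_-$, since the waves at $\partial_-$ would then be inessential. So it separates the two copies of $c_1$. Closed up in the cap, it is isotopic to $c_1$ in $F/c_0$.

If $\{c_0,c_3\}$ were not coherent either, a wave of $c_3$ at $\partial_-$ would close up in the same way to a curve isotopic to $c_4$. The two closed curves would be disjoint, contradicting $c_1\cdot c_4\ne0$. By symmetry, no curve belongs to two non-coherent pairs. There are thus at most two such pairs, and some curve belongs to neither. Renumber so that it is $c_0$.

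\emph{Step 2: bands.} All arcs of $c_2\cup c_3$ in $S$ now join $\partial_+$ to $\partial_-$. The arcs of $c_2$ cut the four-holed sphere into regions, of which at most two contain a copy of $c_1$. The other regions are rectangles. So these arcs form one or two bands of parallel arcs. The same holds for $c_3$.

Suppose that $c_2$ forms one band. Then $c_0\cup c_2$ lies in a one-holed torus $U$, which we may take with geodesic boundary. The curve $c_3$ meets $c_0$, and it is disjoint from $c_2$ and not isotopic to it. So $c_3\cap U$ contains an essential arc with the slope of $c_2$. Likewise, $c_4\cap U$ contains an essential arc with the slope of $c_0$. These arcs are disjoint, so $c_0$ and $c_2$ meet once. The case where $c_3$ forms one band is symmetric.

We may now assume that $c_2$ has two bands, represented by arcs $a_1,a_2$, and that $c_3$ has two, represented by $b_1,b_2$. Cutting $S$ along $a_1\cup a_2$ gives an annulus with core $c_1$. Cutting it along $b_1\cup b_2$ gives an annulus with core $c_4$.

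\emph{Step 3: some $a_i$ is parallel to some $b_j$.} Suppose not. Then the four bands are disjoint. Closed up in the caps, $a_1\cup a_2$ and $b_1\cup b_2$ are isotopic to $c_1$ and $c_4$, so they must cross. Thus the bands of $c_2$ and $c_3$ alternate along one of $\partial_\pm$. It follows that the crossing points on $c_0$ form four maximal blocks, belonging alternately to $c_2$ and $c_3$. Each end of each band is one of these blocks.

A band joining a block to itself would consist of closed curves, which is impossible because $c_2$ and $c_3$ are connected. So each band joins a block to the opposite block. The four bands therefore have the same cyclic order along $c_0$ at both ends. Their union with the caps is then planar, which gives $c_1\cdot c_4=0$, a contradiction.

\emph{Step 4.} We may now identify $a_2$ with $b_1$. The arc $b_2$ must join the two sides of the first annulus. Otherwise $c_1$ could be isotoped off $b_1\cup b_2$, and would be isotopic to $c_4$. Likewise, $a_1$ joins the two sides of the second annulus. So $a_1,a_2,b_2$ cut $S$ into a disk, in which $c_1$ and $c_4$ can each be drawn as a single chord. These chords cross once.
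\end{proof}

\begin{proof}[Proof of Theorem \ref{t:genus}]
Sufficiency is Proposition \ref{p:suff}. The manifolds with $\GG\le1$ are of type (a) or (e). So let $M$ have a diagram of genus two.

If a boundary component has Heegaard genus two, we may assume that its color is 1. Then $\rho_1=2$, and $\rho_0=0$ by \eqref{e:basic}. Lemma \ref{l:halves}(i) gives type (a) or (b). Assume from now on that there is no such component. By Proposition \ref{p:free}, we may also assume that $\pi_1(M)$ is not free of rank two.

If some $\rho_k=0$, then Lemma \ref{l:halves}(ii) gives type (d) or (e). Otherwise \eqref{e:basic} forces all $\rho_k=1$. By Proposition \ref{p:degenerate}, it remains to treat the case where no $Y_k$ is a sphere bundle.

In this case each $F/c_k$ is a torus. If $F$ were non-orientable, $c_0$ and $c_1$ would both be dual to $w_1(F)$. Their union would then separate $F$, contrary to completeness. So $F$ is orientable, and all $c_{k-1}\cdot c_{k+1}$ are non-zero. Lemmas \ref{l:pentagon} and \ref{l:toric} give type (c).
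\end{proof}

\begin{cor}\label{c:connected}
The manifolds with empty or connected boundary and $\GG=2$ are exactly
\[\E\#\E',\quad\mathbb{CP}^2,\quad\mathbb Y^4_2,\quad\tilde{\mathbb Y}^4_2,\quad\E'\#(\E[t]),\quad\Sp^2\times\mathbb D^2,\quad\xi_c\ \ (c\ge2).\]
The trace of a non-trivial knot has $\GG\ge3$, for every framing.
\end{cor}

\begin{proof}
If $|v_0\cdot v_1|=|v_1\cdot v_2|=1$, then $T(v_0,v_1,v_2)$ is $\xi_c$ with $c=|v_0\cdot v_2|$, capped off when $c=1$. The first claim now follows by inspecting Theorem \ref{t:genus}.

Suppose that the trace of a knot $K$ with framing $n$ has $\GG\le2$. Comparing fundamental groups and intersection forms, it is orientation-preservingly homeomorphic to the trace of the $n$-framed unknot. So the $n$-surgeries on $K$ and on the unknot are orientation-preservingly homeomorphic. By \cite[Theorem 1.1]{KMOS}, this implies that $K$ is trivial.
\end{proof}

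\subsection{Classifying with respect to G-degree}

\begin{proof}[Proof of Theorem \ref{t:degree}]
Let $\Gamma$ represent $M$, with $w=\omega_G(\Gamma)/6\le5$. Then $\GG(M)\le2$, so we can go through the list of Theorem \ref{t:genus}.

\emph{Types (a) and (b).} By Corollary \ref{c:product}, no product has G-degree 24, and only $L(3,1)\times I$ has G-degree 30. In type (b), the two handlebodies have G-degree 24. A sum of two products has $\chi=2$ and a boundary component of Heegaard genus two, so $w\ge6$ by \eqref{e:w}.

For $(A\times I)\natural\,\E[t]$ we have $\chi=1$. Let $c$ be the color of the boundary component $A$. If the other component also has color $c$, then $w\ge\kappa(A)+5$. If not, $\beta_{ic}\ge1$ for the three non-singular colors $i$, since $\pi_1(M)$ is not cyclic. Then \eqref{e:w} gives $w\ge\kappa(A)+2$. By subadditivity, the G-degree is $6\kappa(A)+12$. This is at most 30 exactly when $\kappa(A)=3$, and then it equals 30.

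\emph{Types (c)--(f) with cyclic fundamental group.} Apart from the manifolds with $\GG\le1$, these are the $T(v_0,v_1,v_2)$ and $\E[t,t,t]$. Indeed, $(A\times I)[x]$ is $T(v,v,v')$ when $A$ is orientable. They all have $\chi=3$, so \eqref{e:w} gives
\[w=4+\sum_{i<j}\beta_{ij},\qquad\kappa(Y)\le4\ \text{ for each boundary component }Y.\]
In particular, $|v_i\cdot v_j|\le2$ for all $i,j$.

If two of the $v_j$ are parallel, $M$ is $\Sp^2\times\mathbb D^2$, $(L(2,1)\times I)[z]$ or $\E[t,t,t]$. Otherwise, reduction modulo 2 shows that zero, one or three of the numbers $|v_i\cdot v_j|$ equal 2. Three is impossible, since it would give $v_0\pm v_1\pm v_2=0$ with $v_0\equiv v_1\equiv v_2\not\equiv0$ modulo 2. So $M$ is $\mathbb{CP}^2$ or $\xi_2$.

For $(L(2,1)\times I)[z]$ and $\E[t,t,t]$, there are two non-singular colors $i,j$, and $\pi_1(M)\ne1$. Hence $\beta_{ij}\ge1$ and $w\ge5$.

\emph{Types (d)--(f) with fundamental group of rank two.} Let $M$ have $n$ boundary components, of which $n_i$ have color $i$. Then $\chi=n-2$. All boundary groups are cyclic, so Proposition \ref{p:gem}(iii) gives
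\[e_{ij}:=\beta_{ij}+n_i+n_j-2\ge0.\]
Formulas \eqref{e:rho} and \eqref{e:w} become
\begin{gather*}
w=4+\sum_{i<j}e_{ij},\qquad \omega_c=3n_c+w-4-\sum_{i\ne c}e_{ic},\\
\rho=2+\sum_ke_{k,k+1},\qquad\rho_0=n_0+e_{12}+e_{34}.
\end{gather*}
Thus $\omega_c\le3n_c+1$, and every boundary component has $\kappa=3$.

Call a pair of boundary components \emph{bad} if no conjugates of their groups generate $\pi_1(M)$. A bad pair with distinct colors $i,j$ forces $e_{ij}\ge1$. A bad pair with a single color $i$ forces $e_{ij}\ge1$ for all four $j$, which is impossible. In particular, there is no bad pair when $w=4$.

If $w=5$ and there are two bad pairs, they have the same colors $i,j$. Then, say, $n_i=2$ and $n_j=1$. A component of a third color $l$ would give $e_{il}\ge1$, so $n=3$. But the listed manifolds with $n=3$ have at most one bad pair. So there is at most one bad pair in every case.

The two ends of a product summand form a bad pair. This excludes type (d). In type (e), it gives $w=5$ and shows that no two circles form a bad pair. By abelianization, circles $tg,tg'$ form a bad pair unless $g^{-1}g'$ generates $\pi_1(A)$, which is $\Z_2$ or $\Z$. So $\Omega$ is a sublist of $(t,tz)$, after renaming the generators.

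In type (f), if there is no bad pair, $\Omega$ lies in a Farey triangle $(x,y,xy)$. If there is one, then $w=5$. After a change of basis, either $\Omega$ consists of $x,xy^2$ and a sublist of $(y,xy)$, or $\Omega=(y,x,xy^3)$.

We exclude the last list. Name the colors so that $x$ and $xy^3$ have colors 1 and 4, and color 0 is non-singular. The only non-zero $e_{ij}$ is $e_{14}$, so $\rho=2$ and $\rho_0=0$. As in Proposition \ref{p:free}, all curves of the diagram bound disks in one handlebody. By $(*)$, the circles contributed by $D_1$ and $D_4$ satisfy $\delta\le2$. This contradicts $\delta(x,xy^3)=3$.

\emph{Conclusion.} Apart from the manifolds with G-degree at most 18, only those in the two lists can have $w\le5$. Those in list (a) have $w\ge4$, and those in list (b) have $w\ge5$. The matching upper bounds come from Section \ref{s:prelim} and Proposition \ref{p:upper}(i),(ii), except for $(L(2,1)\times I)[z]$. This is the only candidate with $\chi=3$ and two boundary components $L(2,1)$. So it is represented by the graph of Proposition \ref{p:upper}(iii).
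\end{proof}

\begin{rem}
By Theorem \ref{t:degree}, no manifold with empty or connected boundary has G-degree 30. In \cite{CC} it is proved that $\DG(\xi_c)\le12c$, and equality is conjectured for $c\ge3$. It follows that $\DG(\xi_3)=36$, which is the first case of the conjecture.

More generally, \eqref{e:w} gives $\DG(\xi_c)\ge6\,(\kappa(L(c,1))+1)$. So the conjecture holds whenever $\kappa(L(c,1))=2c-1$. This equality is due to Swartz \cite{Sw} for even $c$, and was applied to the gem-complexity of $\xi_c$ in \cite{CCK}. We do not settle the conjecture for general odd $c$.
\end{rem}

\end{document}
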